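\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\AutBan}{\Aut^+_{\mathrm{Ban}}}
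\newcommand{\AutBic}{\Aut^+_{\mathrm{Bic}}}

\begin{document}

\title{Linear Quantum Symmetries of Hypergraph $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the actions of compact matrix quantum groups on a hypergraph $C^*$-algebra which preserve the span of its generators. We determine which quantum permutation groups they induce on the vertices and when a largest such action exists. In particular, we remove the dual action from the maximality theorem of Faroß and construct a Banica version of his quantum automorphism group. Further, we show that for hypergraphs of rank at most three his quantum group is Bichon's quantum automorphism group of a graph, and that this fails for every larger rank.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The quantum permutation group $S_n^+$ of Wang~\cite{wang98} is the universal compact quantum group, in the sense of Woronowicz~\cite{woronowicz87}, acting on $n$ points. For a finite graph $\Gamma$, Bichon~\cite{bichon03} and Banica~\cite{banica05} defined subgroups $\AutBic(\Gamma)\subseteq\AutBan(\Gamma)$ of it, and Schmidt-Weber~\cite{schmidt18} proved that $\AutBan(\Gamma)$ is maximal for an action of a prescribed form on the graph $C^*$-algebra. Joardar-Mandal~\cite{joardar18} obtained a larger quantum group $Q_\tau^{\mathrm{Lin}}(\Gamma)$, which is universal among the linear actions preserving a certain functional $\tau$. It has been computed for several families of graphs, see~\cite{karmakar26} and the references there. Related actions on Pimsner and Cuntz-Krieger algebras are studied in~\cite{bhattacharjee22,freslon26}.

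Faroß~\cite{faross24} defined a quantum automorphism group $\Aut^+(\Gamma)$ for a hypergraph $\Gamma=(V,E)$, in which each edge $e$ has a set of sources $s(e)$ and a set of ranges $r(e)$. It acts on the hypergraph $C^*$-algebra $C^*(\Gamma)$ of Trieb-Weber-Zenner~\cite{trieb24} by
\begin{equation}\label{eq:action}
\alpha(p_w)=\sum_{v\in V}p_v\otimes u_{vw},\qquad \alpha(s_e)=\sum_{f\in E}s_f\otimes u_{fe}.
\end{equation}
By~\cite[Theorem 3]{faross24}, it is the largest quantum group which acts in this way and also acts, with the same coefficients, on the $C^*$-algebra of the opposite dual hypergraph $\Gamma'$.

\subsection{Linear actions on hypergraph $C^*$-algebras}
We call an action on $C^*(\Gamma)$ \emph{linear} if the span of all generators $p_v$ and $s_e$ is invariant. We classify these actions without assuming a second action, an invariant functional or the form~\eqref{eq:action}. For each weight $q\colon E\to(0,\infty)$, Definition~\ref{def:U} gives a quantum group $U_q^+(\Gamma)$ by generators and relations. We write $U^+(\Gamma)$ if $q=1$.

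\begin{maintheorem}[Proposition~\ref{prop:existence}, Theorem~\ref{thm:classification}]
Each $U_q^+(\Gamma)$ acts faithfully on $C^*(\Gamma)$ via~\eqref{eq:action}. After a unitary change of basis among parallel edges, every faithful linear action is the restriction of one of these actions to a quantum subgroup. Further, $U^+(\Gamma)$ is the largest quantum group of Kac type acting faithfully and linearly.
\end{maintheorem}

This allows us to characterize $\Aut^+(\Gamma)$ by its action on $C^*(\Gamma)$ alone, and to construct the Banica version asked for in~\cite[Question 6.4]{faross24}. Put $s_\Gamma:=\sum_e s_e$.

\begin{maintheorem}[Theorem~\ref{thm:max-faross}, Theorem~\ref{thm:max-banica}]
\leavevmode
\begin{enumerate}
\item $\Aut^+(\Gamma)$ is the largest quantum group which acts faithfully on $C^*(\Gamma)$, fixes $s_\Gamma$, and preserves the span of the $p_v$ and the span of the $s_es_e^*$.
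\item There is a quantum group $\AutBan(\Gamma)\subseteq S_V^+$ which acts faithfully on $C^*(\Gamma)$ and is Banica's for directed graphs. If $\Gamma$ has no multi-edges, it is the largest quantum group which acts faithfully and linearly and fixes $s_\Gamma$.
\end{enumerate}
\end{maintheorem}

\subsection{Extending quantum permutations of the vertices}
Every linear action induces a quantum permutation group $H\subseteq S_V^+$, its \emph{vertex part}. One might expect $H\subseteq\AutBan(\Gamma)$, but this is far from true.

Regard $E$ as the edge set of a bipartite multigraph between the families $\cS:=\{s(e)\mid e\in E\}$ and $\cR:=\{r(e)\mid e\in E\}$. If $H$ permutes both families, then a \emph{block} is the subgraph induced by an orbit in $\cS$ and an orbit in $\cR$.

\begin{maintheorem}[Theorem~\ref{thm:vertex}]
A quantum group $H\subseteq S_V^+$ is the vertex part of a linear action on $C^*(\Gamma)$ if and only if it permutes $\cS$ and $\cR$ and, in each block, every component which is a tree has the same spectral radius as the block. The acting quantum group can be chosen of Kac type if and only if all blocks are biregular.
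\end{maintheorem}

For a directed graph, it follows that the vertex part of $U^+(\Gamma)$ is the free product $S_{V_1}^+*\dots*S_{V_k}^+$ over the cells of the coarsest equitable partition. Without the Kac condition, all of $S_V^+$ extends to the graph $C^*$-algebra of any connected simple graph, whose edges are taken in both directions.

We also settle whether maximality can hold with no assumption beyond linearity. In general it cannot. Theorem~\ref{thm:largest} gives a necessary and sufficient condition for a largest linear action to exist. The condition fails in the presence of multi-edges, and among connected simple graphs it holds exactly for trees.

\subsection{Link to Bichon's quantum automorphism group}
For simple and directed graphs, $\Aut^+(\Gamma)$ agrees with $\AutBic(\Gamma)$ by~\cite[Theorem 2]{faross24}. In~\cite[Question 6.3]{faross24}, it is asked whether $\Aut^+(\Gamma)$ is always Bichon's quantum group of some graph. The answer depends on the \emph{rank} of $\Gamma$, the largest size of a set $s(e)$ or $r(e)$.

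\begin{maintheorem}[Theorem~\ref{thm:rank3}, Theorem~\ref{thm:rank4}]
\leavevmode
\begin{enumerate}
\item If $\Gamma$ has rank at most $3$, then $\Aut^+(\Gamma)\cong\AutBic(\Lambda)$ for a simple graph $\Lambda$.
\item For each $n\geq4$, there is a hypergraph of rank $n$ whose quantum automorphism group is not that of any hypergraph of smaller rank. In particular, it is not $\AutBic(\Lambda)$ for any simple or directed graph $\Lambda$.
\end{enumerate}
\end{maintheorem}

\subsection*{Overview of the article}
Section~\ref{sec:prelim} collects the background. Theorems 1 to 4 are proved in Sections~\ref{sec:linear} to~\ref{sec:bichon}, in this order. Section~\ref{sec:bichon} depends only on the preliminaries. Section~\ref{sec:open} lists two open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Tensor products of $C^*$-algebras are minimal. For a matrix $u$ over a $*$-algebra, let $\overline u:=(u_{ij}^*)$. We identify a relation $I\subseteq X\times Y$ with its $0$-$1$ matrix, and a map $\phi\colon Y\to X$ with the relation $\{(\phi(y),y)\mid y\in Y\}$. For $\cT\subseteq\PP(X)$, the membership relation is denoted by $N_\cT\subseteq X\times\cT$.

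\subsection{Hypergraphs and their $C^*$-algebras}
A \emph{hypergraph} $\Gamma=(V,E)$ consists of two finite sets and maps $s,r\colon E\to\PP(V)$. Its incidence matrices $A_s,A_r\subseteq V\times E$ are the relations $v\in s(e)$ and $v\in r(e)$. Edges with the same source and the same range are \emph{parallel}, and $\Gamma$ has \emph{multi-edges} if two distinct edges are parallel. A vertex in no $r(e)$ is a \emph{source}, and a vertex in no $s(e)$ is a \emph{sink}. The set of sinks is $V_0$.

Whenever we consider $C^*(\Gamma)$, all $s(e)$ and $r(e)$ are non-empty, as in its original definition~\cite{trieb24}. Otherwise some generators would vanish.

\begin{definition}[\cite{trieb24}]\label{def:Cstar}
$C^*(\Gamma)$ is the universal $C^*$-algebra of pairwise orthogonal projections $(p_v)_{v\in V}$ and partial isometries $(s_e)_{e\in E}$ with
\[
s_e^*s_f=\delta_{ef}\,p_{r(e)},\qquad s_es_e^*\leq p_{s(e)},\qquad p_v\leq\sum_{e:\,v\in s(e)}s_es_e^*\quad(v\notin V_0),
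\]
where $p_X:=\sum_{v\in X}p_v$.
\end{definition}

These relations imply $s_e=p_{s(e)}s_ep_{r(e)}$, $p_V=1$ and $\sum_es_es_e^*=1-p_{V_0}$. The gauge action grades the $*$-algebra of the generators, with $p_v$ in degree $0$ and $s_e$ in degree $1$.

\begin{lemma}\label{lem:independent}
Each of the families $(p_v)$, $(p_vs_e)_{v\in s(e)}$ and $(s_ep_v)_{v\in r(e)}$ is linearly independent. So is the family of all generators.
\end{lemma}
\begin{proof}
Choose separable infinite-dimensional Hilbert spaces $K_v$ for $v\in V_0$ and $K_{v,e}$ for $v\in s(e)$. Put $K_v:=\bigoplus_eK_{v,e}$ for $v\notin V_0$. On $\bigoplus_vK_v$, let $p_v$ be the projection onto $K_v$ and let $s_e$ be a partial isometry from $\bigoplus_{v\in r(e)}K_v$ onto $\bigoplus_{v\in s(e)}K_{v,e}$. This defines a representation in which each of the three families consists of non-zero operators with orthogonal ranges. The last claim follows using the grading.
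\end{proof}

\subsection{Compact matrix quantum groups}
By a quantum group $G$ we mean a compact matrix quantum group, with $C^*$-algebra $C(G)$ and Hopf $*$-algebra $\OO(G)$. We refer to~\cite{neshveyev13} for the following facts.

A \emph{representation} is an invertible matrix $u$ over $\OO(G)$ with $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. The tensor product $u\otimes u'$ has the entries $u_{ij}u'_{k\ell}$. For unitary representations, adjoints of intertwiners are intertwiners and orthogonal complements of invariant subspaces are invariant. The quantum group is of \emph{Kac type} if $\overline u$ is unitary for every unitary representation $u$. It suffices to check this for the fundamental one.

\begin{proposition}[{\cite{woronowicz87}, \cite[Sections 1.4 and 1.7]{neshveyev13}}]\label{prop:woronowicz}
There are $*$-characters $(\chi_t)_{t\in\mathbb R}$ of $\OO(G)$ with the following property. For every unitary representation $u$, there is a positive invertible scalar matrix $Q$ such that $Q^{1/2}\,\overline u\,Q^{-1/2}$ is unitary and $\chi_t(u)=(Q^T)^{it}$.
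\end{proposition}

An \emph{action} on a unital $C^*$-algebra $A$ is a unital $*$-homomorphism $\alpha\colon A\to A\otimes C(G)$ which makes a dense $*$-subalgebra an $\OO(G)$-comodule. A subspace of $A$ is \emph{invariant} if $\alpha$ makes it an $\OO(G)$-comodule. The action is \emph{faithful} if its coefficients generate $C(G)$. When we compare two quantum groups acting on the same algebra, $G\subseteq G'$ refers to a surjective morphism $C(G')\to C(G)$ which carries one action to the other. The word ``largest'' refers to this order.

\subsection{Quantum permutation groups}
A \emph{magic unitary} is a square matrix of projections whose rows and columns sum to $1$. A \emph{$G$-set} is a finite set $X$ with a representation $u_X=(u_{xx'})$ which is a magic unitary. By~\cite{wang98}, this is the same as an action on $\C^X$. The relation $u_{xx'}\neq0$ is an equivalence relation. Its classes are the \emph{orbits}, and the fixed vectors in $\C^X$ are the functions which are constant on orbits, see~\cite[Section 3]{lupini20}. We will often use the following standard fact.

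\begin{lemma}\label{lem:intertwiner}
Let $u_X,u_Y$ be magic unitaries and $T\in\C^{X\times Y}$. Then $Tu_Y=u_XT$ if and only if $u_{xx'}u_{yy'}=0$ whenever $T_{xy}\neq T_{x'y'}$.
\end{lemma}
\begin{proof}
We have $u_{xx'}(Tu_Y-u_XT)_{xy'}u_{yy'}=(T_{xy}-T_{x'y'})u_{xx'}u_{yy'}$. Summing the left side over $x'$ and $y$ gives $(Tu_Y-u_XT)_{xy'}$.
\end{proof}

A relation between $G$-sets is \emph{invariant}, and a map is \emph{equivariant}, if it is an intertwiner. By the lemma, $I\subseteq X\times Y$ is invariant if and only if the projection onto $\C^I$ commutes with $u_X\otimes u_Y$. Also, level sets of intertwiners and Boolean combinations of invariant relations are invariant. The column sums of an intertwiner $T$ are constant on orbits, since $T^*$ preserves fixed vectors. Finally, the range of an invariant equivalence relation $R$ on $X$ is the subalgebra $\C^{X/R}$. Hence $X/R$ is a $G$-set and the quotient map is equivariant.

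The next lemma is a variant of~\cite[Section 3.5]{faross24}. For a magic unitary $u_V$ and $X\subseteq V$, put $P_{vX}:=\sum_{w\in X}u_{vw}$.

\begin{lemma}\label{lem:sets}
Let $\cT\subseteq\PP(V)$ and let $u_V,u_\cT$ be magic unitaries with $N_\cT u_\cT=u_VN_\cT$. Then
\begin{equation}\label{eq:product}
u_{XX'}=\prod_{v\in X}P_{vX'}\prod_{v\notin X}(1-P_{vX'})\qquad\forall X,X'\in\cT.
\end{equation}
If $u_V$ is a representation, then so is $u_\cT$.
\end{lemma}
\begin{proof}
The assumption says $P_{vX'}=\sum_{X\ni v}u_{XX'}$. This gives~\eqref{eq:product}, as the entries of a column are orthogonal. Thus $u_V$ determines $u_\cT$. If $u_V$ is a representation, then $N_\cT$ intertwines both of the magic unitaries $(\Delta(u_{XX'}))$ and $(\sum_Zu_{XZ}\otimes u_{ZX'})$ with $\Delta(u_V)$, so they agree.
\end{proof}

We say that $H\subseteq S_V^+$ \emph{permutes} $\cT$ if such a matrix $u_\cT$ exists over $C(H)$.

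The quantum group $\Aut^+(\Gamma)$ of~\cite{faross24} is universal for two magic unitaries $u_V,u_E$ with $A_su_E=u_VA_s$ and $A_ru_E=u_VA_r$. Its group of characters is the classical automorphism group $\Aut(\Gamma)$. For a simple or directed graph, $\AutBan(\Gamma)$ is universal for a magic unitary commuting with the adjacency matrix. For $\AutBic(\Gamma)$, one also requires $u_{xx'}$ and $u_{yy'}$ to commute whenever $(x,y)$ and $(x',y')$ are edges.

\section{Linear actions on hypergraph $C^*$-algebras}\label{sec:linear}

\subsection{Existence of the actions}
We first introduce the quantum groups which appear in the classification. If there is only one vertex, they are the universal unitary quantum groups of Van Daele-Wang~\cite{vandaele96}.

\begin{definition}\label{def:U}
Let $q\colon E\to(0,\infty)$ be a \emph{weight}. Let $C(U_q^+(\Gamma))$ be the universal unital $C^*$-algebra generated by the entries of $u_V=(u_{vw})$ and $u_E=(u_{fe})$ such that
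\begin{enumerate}
\item[(U1)] $u_V$ is a magic unitary and $u_E$ is unitary,
\item[(U2)] $u_{vw}u_{fe}=0$ if $(A_s)_{vf}\neq(A_s)_{we}$, and $u_{fe}u_{vw}=0$ if $(A_r)_{vf}\neq(A_r)_{we}$,
\item[(U3)] the matrix $\big(\sqrt{q_f/q_e}\,u_{fe}^*\big)_{f,e\in E}$ is unitary.
\end{enumerate}
\end{definition}

Relation (U2) says that two diagonal projections commute with $u_V\otimes u_E$ and $u_E\otimes u_V$ respectively. Hence all relations are compatible with the comultiplication, and $U_q^+(\Gamma)$ is a quantum group with fundamental representation $u_V\oplus u_E$. From (U2) we obtain
\begin{equation}\label{eq:P}
P_{v\,s(e)}\,u_{fe}=(A_s)_{vf}\,u_{fe},\qquad u_{fe}\,P_{v\,r(e)}=(A_r)_{vf}\,u_{fe}.
\end{equation}
Before constructing the action, we deal with sinks.

\begin{lemma}\label{lem:sinks}
Let $u_V$ be a magic unitary and $u_E$ an invertible matrix with $u_{vw}u_{fe}=0$ whenever $v\in s(f)$ and $w\notin s(e)$. Then $P_{vV_0}=1$ for $v\in V_0$ and $P_{vV_0}=0$ otherwise.
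\end{lemma}
\begin{proof}
If $v\in s(f)$ and $w\in V_0$, then $u_{vw}=\sum_eu_{vw}u_{fe}(u_E^{-1})_{ef}=0$. So $P_{vV_0}=0$ for $v\notin V_0$. The remaining $|V_0|$ projections $P_{vV_0}$ sum to $|V_0|$, so each equals $1$.
\end{proof}

\begin{proposition}\label{prop:existence}
$U_q^+(\Gamma)$ acts faithfully on $C^*(\Gamma)$ via~\eqref{eq:action}.
\end{proposition}
\begin{proof}
We check Definition~\ref{def:Cstar} for the elements in~\eqref{eq:action}. The $\alpha(p_w)$ are orthogonal projections with sum $1$. By~\eqref{eq:P} and (U1),
\[
\alpha(s_e)^*\alpha(s_{e'})=\sum_vp_v\otimes\sum_fu_{fe}^*u_{fe'}P_{v\,r(e')}=\delta_{ee'}\sum_{w\in r(e)}\alpha(p_w).
\]
In particular, the $\alpha(s_e)$ are partial isometries. For $w\notin s(e)$, (U2) gives
\begin{equation}\label{eq:orth}
\alpha(p_w)\alpha(s_e)=\sum_f\sum_{v\in s(f)}p_vs_f\otimes u_{vw}u_{fe}=0,
\end{equation}
which is the second relation. By (U1) and Lemma~\ref{lem:sinks},
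\[
\sum_e\alpha(s_e)\alpha(s_e)^*=\sum_fs_fs_f^*\otimes1=1-\sum_{w\in V_0}\alpha(p_w).
\]
Together with~\eqref{eq:orth}, this gives the third relation. So $\alpha$ exists. The comodule identities hold on the generators, and the coefficients generate $C(U_q^+(\Gamma))$ by Lemma~\ref{lem:independent}.
\end{proof}

\subsection{Classification of the actions}
Let $W\in\C^{E\times E}$ be unitary with $W_{fe}=0$ unless $e$ and $f$ are parallel. Then $p_v\mapsto p_v$, $s_e\mapsto\sum_fW_{fe}s_f$ is an automorphism of $C^*(\Gamma)$. Conjugating an action~\eqref{eq:action} by it replaces $u_E$ with $W^*u_EW$. We call this a \emph{rotation}.

\begin{theorem}\label{thm:classification}
Let $G$ act faithfully and linearly on $C^*(\Gamma)$. Then the action has the form~\eqref{eq:action} and satisfies \textup{(U1)} and \textup{(U2)}. After a rotation, $G\subseteq U_q^+(\Gamma)$ for some weight $q$. No rotation is needed if $\Gamma$ has no multi-edges. Further, $G$ is of Kac type if and only if $G\subseteq U^+(\Gamma)$.
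\end{theorem}
\begin{proof}
Let $L$ be the span of the generators. By the grading, $L\cap L^*$ is the span of the $p_v$. So this algebra is invariant, and $\alpha(p_w)=\sum_vp_v\otimes u_{vw}$ for a magic unitary $u_V$. Write
\[
\alpha(s_e)=\sum_fs_f\otimes u_{fe}+\sum_vp_v\otimes b_{ve}.
\]
Here $u_E$ is the representation on $L/(L\cap L^*)$, so it is invertible. We compare coefficients using Lemma~\ref{lem:independent}.

First, we show $b_{ve}=0$. The degree one part of $\alpha(s_e^*s_{e'})$ vanishes, so $b_{ve}^*u_{fe'}=0$ for $v\in s(f)$ and all $e'$. As $u_E$ is invertible, $b_{ve}=0$ for $v\notin V_0$. For $w\notin s(e)$, the degree one part of $\alpha(p_ws_e)=0$ gives
\begin{equation}\label{eq:half}
u_{vw}u_{fe}=0\qquad\text{if $v\in s(f)$ and $w\notin s(e)$.}
\end{equation}
Lemma~\ref{lem:sinks} now yields $\alpha(p_{V_0})=p_{V_0}\otimes1$. Hence $0=\alpha(p_{V_0}s_e)=\sum_{v\in V_0}p_v\otimes b_{ve}$, and $\alpha$ has the form~\eqref{eq:action}.

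Next, applying $\alpha$ to $s_e^*s_{e'}=\delta_{ee'}p_{r(e)}$ gives
\[
\sum_{f:\,v\in r(f)}u_{fe}^*u_{fe'}=\delta_{ee'}P_{v\,r(e)}.
\]
Summing over $v$, we get $u_E^*Du_E=D$ for the diagonal matrix with $D_{ee}=|r(e)|$. So $\tilde u:=D^{1/2}u_ED^{-1/2}$ is a unitary representation. By~\eqref{eq:half}, the span of the pairs $(w,e)$ with $w\notin s(e)$ is invariant under $u_V\otimes\tilde u$. So is its orthogonal complement, which proves the first half of (U2). The second half follows in the same way from $s_ep_w=0$ for $w\notin r(e)$, using $\tilde u\otimes u_V$. By (U2), summing first over $w$ or first over $v$,
\[
|r(f)|\,u_{fe}=\sum_{v\in r(f)}\sum_{w\in r(e)}u_{fe}u_{vw}=|r(e)|\,u_{fe}.
\]
Thus $u_E=\tilde u$ is unitary.

Finally, let $Q$ be the matrix of $u_E$ from Proposition~\ref{prop:woronowicz}. The permutation matrix $\chi_t(u_V)$ is continuous in $t$ and hence always the identity. Applying $\chi_t$ to (U2) with $v=w$ shows $\chi_t(u_{fe})=0$ unless $e$ and $f$ are parallel. So $Q$ is block diagonal for the classes of parallel edges. A rotation preserves (U1) and (U2) and replaces $Q$ with $W^TQ\overline W$. Hence we can make $Q$ diagonal, and then (U3) holds with $q_e:=Q_{ee}$. Relation (U3) with $q=1$ says exactly that $G$ is of Kac type.
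\end{proof}

\begin{remark}\label{rem:JM}
For a multigraph without sources, $U^+(\Gamma)$ is the quantum group $Q_\tau^{\mathrm{Lin}}(\Gamma)$ of~\cite{joardar18}. Indeed, the $s_e^*s_f$ then span the same space as the $p_v$, so an action preserving the span of the $s_e$ is linear. The functional is given by $\tau(s_es_f^*)=\delta_{ef}$ and $\tau(p_v)=1$ for sinks $v$. By Lemma~\ref{lem:sinks}, its invariance says that $\overline{u}_E$ is an isometry, which is (U3) for $q=1$. A multigraph without isolated vertices is handled in the same way after merging all its sources into one vertex, which changes neither the $C^*$-algebra nor the $s_e$.
\end{remark}

\subsection{Source and range sets}
The entries of $u_E$ need not be partial isometries. Nevertheless, they give rise to magic unitaries on $\cS$ and $\cR$, which we treat as disjoint index sets.

\begin{proposition}\label{prop:sets}
The vertex part of any $G\subseteq U_q^+(\Gamma)$ permutes $\cS$ and $\cR$, and
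\begin{gather}
u_{fe}=u_{s(f)s(e)}\,u_{fe}\,u_{r(f)r(e)},\label{eq:support}\\
u_{X\,s(e)}=\sum_{f:\,s(f)=X}\frac{q_f}{q_e}\,u_{fe}u_{fe}^*,\qquad u_{s(f)X'}=\sum_{e:\,s(e)=X'}u_{fe}u_{fe}^*.\label{eq:sums}
\end{gather}
\end{proposition}
\begin{proof}
For $X,X'\in\cS$, let $a_{XX'}$ be the right side of~\eqref{eq:product}, with the factors in any order. By~\eqref{eq:P}, we have $a_{X\,s(e)}u_{fe}=\delta_{X\,s(f)}u_{fe}$. Multiply by $(q_f/q_e)u_{fe}^*$ and sum over $f$. By (U3), this gives the first formula in~\eqref{eq:sums} for $a$. It follows that $a_{XX'}$ is a projection and $\sum_Xa_{XX'}=1$. The same summation applied to~\eqref{eq:P} gives $P_{vX'}=\sum_{X\ni v}a_{XX'}$.

Similarly, put $P'_{Xw}:=\sum_{v\in X}u_{vw}$ and $b_{XX'}:=\prod_{w\in X'}P'_{Xw}\prod_{w\notin X'}(1-P'_{Xw})$. By (U2), we have $b_{s(f)X'}u_{fe}=\delta_{X's(e)}u_{fe}$. Multiplying by $u_{fe}^*$ and summing over $e$ gives the second formula in~\eqref{eq:sums} for $b$. So $b_{XX'}$ is a projection and $\sum_{X'}b_{XX'}=1$.

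The two formulas show $a_{XX'}b_{XX'}=b_{XX'}$ and $b_{XX'}a_{XX'}=a_{XX'}$. Hence $a=b$ is the required magic unitary $u_\cS$. For $\cR$, apply this to the matrix in (U3). It satisfies Definition~\ref{def:U} for the weight $1/q$ and with $s$ and $r$ interchanged.
\end{proof}

Rotations affect neither $u_V$ nor~\eqref{eq:support}. So the first statement and~\eqref{eq:support} hold for every linear action.

\section{Maximality of quantum automorphism groups}\label{sec:max}

\subsection{The quantum automorphism group of Faroß}
We can now characterize $\Aut^+(\Gamma)$ without using $\Gamma'$.

\begin{theorem}\label{thm:max-faross}
For a faithful action $\alpha$ of $G$ on $C^*(\Gamma)$, the following are equivalent.
\begin{enumerate}
\item The span of the $p_v$ and the span of the $s_es_e^*$ are invariant, and $\alpha(s_\Gamma)=s_\Gamma\otimes1$.
\item The action is linear and $u_E$ is a magic unitary.
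\item The action has the form~\eqref{eq:action} and $G\subseteq\Aut^+(\Gamma)$.
\end{enumerate}
Further, $\Aut^+(\Gamma)$ itself has such an action.
\end{theorem}
\begin{proof}
For magic unitaries $u_V$ and $u_E$, Lemma~\ref{lem:intertwiner} shows that (U2) is equivalent to $A_su_E=u_VA_s$ and $A_ru_E=u_VA_r$. So (2) and (3) are equivalent by Theorem~\ref{thm:classification}, and $\Aut^+(\Gamma)\subseteq U^+(\Gamma)$ acts. If (2) holds, then $\alpha(s_es_e^*)=\sum_fs_fs_f^*\otimes u_{fe}$ and $s_\Gamma$ is fixed.

Conversely, assume (1). The $s_es_e^*$ span an invariant copy of $\C^E$, so $\alpha(s_es_e^*)=\sum_fs_fs_f^*\otimes u_{fe}$ for some magic unitary $u_E$. Since $s_e=s_es_e^*s_\Gamma$, we obtain $\alpha(s_e)=\sum_fs_f\otimes u_{fe}$.
\end{proof}

In the proof of~\cite[Theorem 3]{faross24}, the action on $C^*(\Gamma')$ shows in particular that $u_E$ is a magic unitary. By the theorem, nothing more is needed from it. This also covers cases where $C^*(\Gamma')$ degenerates. For instance, $C^*(\Gamma')=0$ if $\Gamma$ is a single edge from one vertex to another.

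\subsection{A Banica version}
Define $M\in\C^{\cS\times\cR}$ by letting $M_{XY}$ be the number of edges with source $X$ and range $Y$.

\begin{definition}
The quantum group $\AutBan(\Gamma)$ is universal for three magic unitaries $u_V$, $u_\cS$ and $u_\cR$ with
\[
N_\cS u_\cS=u_VN_\cS,\qquad N_\cR u_\cR=u_VN_\cR,\qquad Mu_\cR=u_\cS M.
\]
\end{definition}

By Lemma~\ref{lem:sets}, it is a subgroup of $S_V^+$. For a directed graph, the adjacency matrix is $N_\cS MN_\cR^*$, so it commutes with $u_V$. Conversely, degrees are constant on the orbits of Banica's quantum group. So its magic unitary restricts to the non-sinks $\cS$ and the non-sources $\cR$, and the three relations hold. Hence the two definitions agree for directed graphs.

Number each class of parallel edges by $1,2,\dots$ and let $\ell(e)$ be the number of $e$.

\begin{theorem}\label{thm:max-banica}
$\AutBan(\Gamma)$ acts faithfully on $C^*(\Gamma)$ via~\eqref{eq:action} with
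\begin{equation}\label{eq:banica}
u_{fe}=\delta_{\ell(f)\ell(e)}\,u_{s(f)s(e)}\,u_{r(f)r(e)},
\end{equation}
and it fixes $s_\Gamma$. If $G$ acts faithfully and linearly and fixes $s_\Gamma$, then its vertex part is contained in $\AutBan(\Gamma)$. If in addition $\Gamma$ has no multi-edges, then~\eqref{eq:banica} holds and $G\subseteq\AutBan(\Gamma)$.
\end{theorem}
\begin{proof}
The relations $\{(X,Y)\mid M_{XY}\geq k\}$ for $k\geq1$ are invariant, and~\eqref{eq:banica} is the direct sum of the corresponding subrepresentations of $u_\cS\otimes u_\cR$. So $u_E$ is a unitary representation with row sums $1$, and $\overline u_E$ is unitary by the Kac property. Lemma~\ref{lem:intertwiner} for $N_\cS$ and $N_\cR$ gives (U2). The first claim now follows from Proposition~\ref{prop:existence}.

Suppose $G$ fixes $s_\Gamma$. Then the rows of $u_E$ sum to $1$, and so do its columns, since the adjoint of an intertwiner is an intertwiner. By~\eqref{eq:support},
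\begin{equation}\label{eq:rowsum}
u_{s(f)X'}\,u_{r(f)Y'}=u_{s(f)X'}\Big(\sum_eu_{fe}\Big)u_{r(f)Y'}=\sum_{e:\,s(e)=X',\ r(e)=Y'}u_{fe},
\end{equation}
and similarly for columns. Sum $u_{fe}$ over all $f$ from $X$ to $Y$ and all $e$ from $X'$ to $Y'$. The two orders of summation give
\[
M_{XY}\,u_{XX'}u_{YY'}=M_{X'Y'}\,u_{XX'}u_{YY'}.
\]
So $Mu_\cR=u_\cS M$ by Lemma~\ref{lem:intertwiner}. Without multi-edges, \eqref{eq:rowsum} gives~\eqref{eq:banica}.
\end{proof}

For directed graphs, \eqref{eq:banica} is the action of Schmidt-Weber~\cite{schmidt18}. Thus its form is forced by the invariance of $s_\Gamma$.

\section{Extending quantum permutations of the vertices}\label{sec:extension}

\subsection{Weighted graphs}
In this and the next subsection, graphs are undirected, countable and locally finite. They have no loops, and two parallel edges count as a cycle. Each edge consists of two opposite arcs $a$ and $\bar a$, and $a$ has an origin $o(a)$ and a terminus $t(a)$.

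\begin{definition}
A \emph{weighted graph} is a graph with a positive function $\omega$ on the arcs such that $\omega(a)\omega(\bar a)=1$. For $\delta>0$, we call $\omega$ a \emph{$\delta$-weight} if $\sum_{o(a)=x}\omega(a)=\delta$ for every vertex $x$.
\end{definition}

These are the fair and balanced graphs of De Commer-Yamashita~\cite{decommer-yamashita}, who also relate $\delta$ to the spectral radius $\rho(B)$ of the adjacency matrix. We need the following precise statement.

\begin{lemma}\label{lem:weights}
Let $B$ be finite and connected. If $B$ is a tree, then it has a $\delta$-weight if and only if $\delta=\rho(B)$, and this weight is unique. Otherwise, it has one if and only if $\delta\geq\rho(B)$.
\end{lemma}
\begin{proof}
Let $\omega$ be a $\delta$-weight and $\xi$ a real vector. Summing $2\xi_{o(a)}\xi_{t(a)}\leq\omega(a)\xi_{o(a)}^2+\omega(\bar a)\xi_{t(a)}^2$ over the edges shows $\rho(B)\leq\delta$.

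On a tree, every $\omega$ has the form $\omega(a)=\mu_{t(a)}/\mu_{o(a)}$ with $\mu>0$. It is a $\delta$-weight if and only if $\mu$ is an eigenvector for $\delta$. So the first claim follows from the Perron-Frobenius theorem.

Otherwise, orient a cycle. Let $\omega_\theta$ be $\theta\geq1$ on its arcs, $1/\theta$ on their opposites and $1$ elsewhere. Let $\rho_\theta$ and $\mu$ be the Perron-Frobenius eigenvalue and eigenvector of the adjacency matrix weighted by $\omega_\theta$. Then $\omega_\theta(a)\mu_{t(a)}/\mu_{o(a)}$ is a $\rho_\theta$-weight. Since $\rho_\theta$ is continuous with $\rho_1=\rho(B)$ and $\rho_\theta\geq\theta$, it attains every $\delta\geq\rho(B)$.
\end{proof}

\subsection{Connections}
The matrix $u_E$ will be built from the following version of the biunitary connections of Ocneanu~\cite{ocneanu88}.

\begin{definition}
A \emph{connection} from a weighted graph $B$ to a weighted graph $B'$ consists of separable Hilbert spaces $L_{xx'}$ and operators $c_{aa'}\colon L_{t(a)t(a')}\to L_{o(a)o(a')}$, indexed by the pairs of vertices and the pairs of arcs, such that
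\begin{enumerate}
\item[(C1)] for all vertices $y$ of $B$ and $x'$ of $B'$, the matrix
\[
(c_{aa'})\colon\bigoplus_{o(a')=x'}L_{y\,t(a')}\longrightarrow\bigoplus_{t(a)=y}L_{o(a)\,x'}
\]
is unitary,
\item[(C2)] $c_{\bar a\bar a'}=\sqrt{\omega(a)/\omega(a')}\,c_{aa'}^*$.
\end{enumerate}
\end{definition}

Direct sums of connections are connections. The \emph{transpose}
\[
c^T_{a'a}:=c_{\bar a\bar a'}^*=\sqrt{\omega(a)/\omega(a')}\,c_{aa'}
\]
is a connection from $B'$ to $B$, since its matrices in (C1) are the adjoints of those of $c$. If $c'$ is a connection from $B'$ to $B''$, then the \emph{composition} has the spaces $\bigoplus_{x'}L_{xx'}\otimes L'_{x'x''}$ and the operators $\sum_{a'}c_{aa'}\otimes c'_{a'a''}$. It clearly satisfies (C2). Its matrix in (C1) for $y$ and $x''$ factors through $\bigoplus_{a'}L_{y\,t(a')}\otimes L'_{o(a')x''}$ as a direct sum of unitaries of $c'$ followed by a direct sum of unitaries of $c$. So it is a connection.

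The next lemma is closely related to the partial compact quantum groups which De Commer-Timmermann~\cite{decommer-timmermann} obtain from such graphs by Tannaka-Krein duality. We give a direct proof, modelled on the Jones-Wenzl recursion.

\begin{lemma}\label{lem:connection}
Let $B$ be a finite graph with a $\delta$-weight. Then there is a connection from $B$ to itself with all $L_{xx'}$ infinite-dimensional and all $c_{aa'}\neq0$.
\end{lemma}
\begin{proof}
Put $\lambda_0:=\delta$ and $\lambda_n:=\delta-1/\lambda_{n-1}$. Let $m\geq1$ be the first index with $\lambda_m\leq0$, or $m=\infty$ if there is none. Let $P$ be the path on the integers $0\leq n\leq m$, where the arc $(n,n+1)$ has weight $\lambda_n$. For a vertex $x_0$ of $B$, we construct a connection from $B$ to $P$. Write $c_a^n:=c_{a,(n,n+1)}$. As prescribed by (C2), we put
\[
d_a^n:=c_{a,(n,n-1)}:=\sqrt{\omega(\bar a)/\lambda_{n-1}}\,(c_{\bar a}^{n-1})^*\quad(n\geq1),\qquad d_a^0:=0.
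\]
Start with $L_{x,-1}:=0$ for all $x$, $L_{x_0,0}:=\C$ and $L_{x,0}:=0$ for $x\neq x_0$.

Suppose that the spaces up to level $n$ are constructed and that for each $y$ the column
\[
(d_a^n)_{t(a)=y}\colon L_{y,n-1}\longrightarrow\bigoplus_{t(a)=y}L_{o(a),n}
\]
is an isometry. Let $L_{y,n+1}$ be the orthogonal complement of its range, and let the $c_a^n$ be the components of the inclusion. Then (C1) holds at $(y,n)$. In particular, $c_a^n(c_a^n)^*+d_a^n(d_a^n)^*=1$. For $n\geq1$, we have on $L_{x,n}$
\[
\sum_{o(a)=x}\omega(a)\,d_a^n(d_a^n)^*=\frac1{\lambda_{n-1}}\sum_{t(b)=x}(c_b^{n-1})^*c_b^{n-1}=\frac1{\lambda_{n-1}}.
\]
Therefore, also for $n=0$,
\[
\sum_{o(a)=x}\omega(a)\,c_a^n(c_a^n)^*=\lambda_n\quad\text{on }L_{x,n}.
\]
If $n<m$, this says that $(d_a^{n+1})_{t(a)=x}$ is an isometry, and the induction continues. If $n=m$, it forces all $c_a^m=0$. Then all $L_{y,m+1}$ vanish and (C1) holds at the endpoint of $P$.

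Note that $c_a^0\neq0$ if $o(a)=x_0$. Given two arcs $a,a'$ of $B$, compose the connection for $x_0=o(a)$ with the transpose of the one for $x_0=o(a')$. The resulting operator $c_{aa'}$ is non-zero, since one of its components is a positive multiple of $c_a^0\otimes c_{a'}^0$. Now take the direct sum of countably many copies of these connections for all pairs $(a,a')$. Each vertex is the origin of an arc, so all spaces are infinite-dimensional.
\end{proof}

\subsection{The extension theorem}
Let $H\subseteq S_V^+$ permute $\cS$ and $\cR$, with orbits $\cS_i$ and $\cR_j$. The \emph{block} $B_{ij}$ is the bipartite graph on $\cS_i\sqcup\cR_j$ with the edges
\[
E_{ij}:=\{e\in E\mid s(e)\in\cS_i,\ r(e)\in\cR_j\}.
\]

\begin{definition}
A weight $q$ is \emph{balanced} for $H$ if, for all $i$ and $j$, the sums
\[
\sum_{e\in E_{ij},\ s(e)=X}q_e\qquad\text{and}\qquad\sum_{e\in E_{ij},\ r(e)=Y}q_e^{-1}
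\]
do not depend on $X\in\cS_i$ and $Y\in\cR_j$.
\end{definition}

Regard $e$ as the arc from $s(e)$ to $r(e)$. Then $q$ is balanced if and only if, on each block with an edge, a constant multiple of $q$ defines a $\delta$-weight. Here $\delta^2$ is the product of the two sums.

\begin{proposition}\label{prop:extension}
A quantum group $H\subseteq S_V^+$ is the vertex part of some $G\subseteq U_q^+(\Gamma)$ if and only if $H$ permutes $\cS$ and $\cR$ and $q$ is balanced for $H$. In this case, $u_{fe}=0$ unless $e$ and $f$ lie in the same block, and $G$ can be chosen with all other $u_{fe}$ non-zero.
\end{proposition}
\begin{proof}
Let $H$ be the vertex part of $G$. By Proposition~\ref{prop:sets}, it permutes $\cS$ and $\cR$, and $u_{fe}=0$ for edges in different blocks. Let $X,X'\in\cS_i$, and sum $q_fu_{fe}u_{fe}^*$ over all $f,e\in E_{ij}$ with $s(f)=X$ and $s(e)=X'$. By~\eqref{eq:sums}, we get
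\[
\Big(\sum_{e\in E_{ij},\ s(e)=X'}q_e\Big)u_{XX'}=\Big(\sum_{f\in E_{ij},\ s(f)=X}q_f\Big)u_{XX'}.
\]
As $u_{XX'}\neq0$, the two sums agree. The condition for the ranges follows by the symmetry used in the proof of Proposition~\ref{prop:sets}.

Conversely, let $q$ be balanced. Represent $C(H)$ faithfully and with infinite multiplicity on a separable Hilbert space $K$. Then $K_{ZZ'}:=u_{ZZ'}K$ is infinite-dimensional whenever $Z$ and $Z'$ lie in one orbit of $\cS\sqcup\cR$. Fix a block with $E_{ij}\neq\emptyset$. Rescaling $q$ on it does not change the ratios $q_f/q_e$, so we may apply Lemma~\ref{lem:connection}. Choose arbitrary unitaries to identify $L_{ZZ'}$ with $K_{ZZ'}$ for $Z,Z'\in\cS_i$ and for $Z,Z'\in\cR_j$. For $e,f\in E_{ij}$, define
\[
u_{fe}:=c_{fe}\colon K_{r(f)r(e)}\to K_{s(f)s(e)},
\]
extended by zero to $K$. For edges in different blocks, put $u_{fe}:=0$.

The space $\C^{E_{ij}}\otimes K$ has the two decompositions
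\[
\bigoplus_{Y,X'}\ \bigoplus_{s(e)=X'}K_{Y\,r(e)}\qquad\text{and}\qquad\bigoplus_{Y,X'}\ \bigoplus_{r(f)=Y}K_{s(f)X'},
\]
with $Y\in\cR_j$, $X'\in\cS_i$ and $e,f\in E_{ij}$. With respect to them, $(u_{fe})$ is a direct sum of unitaries from (C1). This proves (U1). By (C2), the matrix in (U3) has the entries $c_{\bar f\bar e}$, so it is unitary by the same argument for the opposite arcs. Equation~\eqref{eq:support} holds by construction, and it implies (U2) by Lemma~\ref{lem:intertwiner}. So we have a representation $\pi$ of $C(U_q^+(\Gamma))$ which sends $u_V$ to the magic unitary of $H$.

Let $J$ be the kernel of the resulting morphism $C^*(u_V)\to C(H)$, and let $\kappa\colon C(U_q^+(\Gamma))\to C(G)$ be the quotient by the ideal generated by $J$. On $C^*(u_V)$, the map $\kappa$ factors through $C(H)$, so $(\kappa\otimes\kappa)\Delta(J)=0$. Hence $G$ is a quantum subgroup. Since $\pi$ factors through $\kappa$, the vertex part of $G$ is $H$, and $u_{fe}\neq0$ within each block.
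\end{proof}

We can now eliminate the weight. An isolated vertex counts as a tree, and a block is \emph{biregular} if the degree is constant on each of its two sides.

\begin{theorem}\label{thm:vertex}
Let $H\subseteq S_V^+$.
\begin{enumerate}
\item $H$ is the vertex part of a linear action on $C^*(\Gamma)$ if and only if it permutes $\cS$ and $\cR$, and $\rho(T)=\rho(B)$ for every block $B$ and every component $T$ of $B$ which is a tree.
\item $H$ is the vertex part of a linear action of a quantum group of Kac type if and only if it permutes $\cS$ and $\cR$, and every block is biregular.
\end{enumerate}
\end{theorem}
\begin{proof}
We may restrict to faithful actions. By Theorem~\ref{thm:classification} and Proposition~\ref{prop:extension}, we have to decide in (1) whether some weight is balanced, and in (2) whether $q=1$ is. The latter is biregularity. A block with an edge carries a balanced weight if and only if all its components have a $\delta$-weight for one common $\delta$. By Lemma~\ref{lem:weights}, this is the condition in (1). Blocks without edges satisfy both conditions.
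\end{proof}

A partition $V_1,\dots,V_k$ of the vertices of a directed multigraph is \emph{equitable} if the numbers of edges from $v\in V_i$ to $V_j$ and from $V_j$ to $v$ depend only on $i$ and $j$. There is a coarsest one, which is computed by color refinement.

\begin{corollary}
Let $\Gamma$ be a directed multigraph with coarsest equitable partition $V_1,\dots,V_k$. Then the vertex part of $U^+(\Gamma)$ is $S_{V_1}^+*\dots*S_{V_k}^+$. Further, $u_{fe}\neq0$ if and only if $s(e),s(f)$ lie in one cell and $r(e),r(f)$ lie in one cell.
\end{corollary}
\begin{proof}
Here the condition in Theorem~\ref{thm:vertex}(2) says that the orbits of $H$ form an equitable partition. The free product is the largest $H$ with this property. The second claim follows from Proposition~\ref{prop:extension}.
\end{proof}

By Remark~\ref{rem:JM}, this also determines the non-zero entries of $Q_\tau^{\mathrm{Lin}}(\Gamma)$ for every graph without isolated vertices.

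\subsection{Existence of a largest linear action}
We come back to the question of maximality.

\begin{theorem}\label{thm:largest}
There is a largest quantum group acting faithfully and linearly on $C^*(\Gamma)$ if and only if there is a weight $q^0$ such that, whenever a weight $q$ is balanced for some $H$, the ratio $q^0/q$ is constant on each block of $H$. In this case, $\Gamma$ has no multi-edges and the largest quantum group is $U_{q^0}^+(\Gamma)$.
\end{theorem}
\begin{proof}
Suppose a largest action exists. It remains largest after a rotation, so by Theorem~\ref{thm:classification} some $U_{q^0}^+(\Gamma)$ is largest. Let $q$ be balanced for $H$, and take $G$ as in Proposition~\ref{prop:extension}. Let $z$ be its matrix in (U3) and $D$ the diagonal matrix $q^0/q$. Both $z$ and $D^{1/2}zD^{-1/2}$ are unitary, so $Dz=zD$. Since $z_{fe}\neq0$ within each block, $D$ is constant on the blocks.

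Conversely, let $q^0$ be given. For the trivial group, every weight is balanced and the blocks are the classes of parallel edges. So $\Gamma$ has no multi-edges. Hence any $G$ acting faithfully and linearly lies in some $U_q^+(\Gamma)$, and $q$ is balanced for its vertex part. As $u_{fe}=0$ between different blocks, (U3) also holds for $q^0$.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a connected simple graph with $|V|\geq2$, regarded as a directed graph with each edge in both directions. Then $S_V^+$ is the vertex part of a linear action on $C^*(\Gamma)$. A largest linear action exists if and only if $\Gamma$ is a tree.
\end{corollary}
\begin{proof}
Let $\mu$ be the Perron-Frobenius eigenvector of $\Gamma$. Then $q^0_{(v,w)}:=\mu_w/\mu_v$ is balanced for $S_V^+$, whose only block is the bipartite double cover of $\Gamma$. If $\Gamma$ has a cycle, then so has each component of this cover. By Lemma~\ref{lem:weights}, it has $\delta$-weights for different $\delta$. These are not proportional on $E$, so there is no largest action.

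Now let $\Gamma$ be a tree, and let $q$ be balanced for some $H$ with orbits $V_i$. Rescale $q$ to a $\delta_{ij}$-weight on each block with an edge, and put $\delta_{ij}:=0$ for the other blocks. The blocks $B_{ij}$ and $B_{ji}$ are the same forest with the sides interchanged. So the uniqueness in Lemma~\ref{lem:weights} gives $q_{(v,w)}q_{(w,v)}=1$. Since $\Gamma$ is a tree, $q_{(v,w)}=\nu_w/\nu_v$ for some $\nu>0$. Let $\xi$ be the Perron-Frobenius eigenvector of the irreducible matrix $(\delta_{ij})$, with eigenvalue $\lambda$, and put $\mu'_v:=\nu_v\xi_i$ for $v\in V_i$. Then
\[
\sum_{w:\,(v,w)\in E}\mu'_w=\nu_v\sum_j\delta_{ij}\xi_j=\lambda\mu'_v.
\]
So $\mu'$ is a multiple of $\mu$, and $q^0/q=\xi_j/\xi_i$ on $B_{ij}$. Theorem~\ref{thm:largest} applies.
\end{proof}

\section{Link to Bichon's quantum automorphism group}\label{sec:bichon}

In this section, sources and ranges may be empty.

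\subsection{Hypergraphs of rank at most three}
A \emph{diagram} $\cD$ is a non-empty finite family of finite sets with finitely many maps between them. Let $\Aut^+(\cD)$ be universal for one magic unitary on each set such that all maps are intertwiners. We first encode diagrams by graphs. Attaching paths to remove colors is a standard device, see for example~\cite{roberson21}.

\begin{lemma}\label{lem:diagram}
For every diagram $\cD$, there is a simple graph $\Lambda$ with $\Aut^+(\cD)\cong\AutBic(\Lambda)$.
\end{lemma}
\begin{proof}
Add the identity map of each set. Then replace each map $X\to Y$ with a chain $X\to X'\to X''\to Y$ through two new copies of $X$. This does not change $\Aut^+(\cD)$. Now we have sets $X_1,\dots,X_m$ with $m\geq3$, each of which is the domain of a map. No map goes from a set to itself, and there is at most one map between any two sets.

To obtain $\Lambda$, join $x$ to $\phi(x)$ for each map $\phi$. Add a clique $z_1,\dots,z_m$, join $z_i$ to all of $X_i$, and attach a path of length $i$ to $z_i$.

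Consider the orbits of $\AutBan(\Lambda)$. The adjacency matrix preserves fixed vectors. So the degree is constant on orbits, and so is the distance to the set of vertices of degree at least $3$. The vertices of degree $1$ are the ends of the paths, at the distances $1,\dots,m$. Hence they are fixed. The neighborhood of a fixed vertex is a union of orbits. By induction, the paths and the $z_i$ are fixed pointwise, and each $X_i$ is a union of orbits. For a magic unitary of this shape, commuting with the adjacency matrix means that all maps are intertwiners. So $\AutBan(\Lambda)\cong\Aut^+(\cD)$.

Finally, let $(x,y)$ and $(x',y')$ be edges. Then $u_{xx'}$ or $u_{yy'}$ is a scalar unless, up to reversing both edges, $y=\phi(x)$ and $y'=\phi(x')$ for one map $\phi$. In that case $u_{yy'}=\sum_{\phi(x'')=y}u_{x''x'}$ commutes with $u_{xx'}$. Hence $\AutBic(\Lambda)=\AutBan(\Lambda)$.
\end{proof}

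The next lemma will allow us to express incidence relations of rank at most three by maps.

\begin{lemma}\label{lem:dichotomy}
Let $V$ be a $G$-set and $\cT$ a family of subsets of size at most $3$, which is a $G$-set with one orbit. Assume that $N:=N_\cT$ is a minimal non-empty invariant relation. Then at least one of the following holds.
\begin{enumerate}
\item $u_{xx'}$ and $u_{TT'}$ commute for all $(x,T),(x',T')\in N$.
\item $N=\theta(R-1)$ for an equivariant map $\theta\colon\cT\to V$ and an invariant equivalence relation $R$ on $\cT$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider $u_\cT\otimes u_V\otimes u_\cT$ with the basis vectors $(S,a,T)$, and put
\[
W_{ST}:=\Big\{\sum_{a\in S\cap T}\xi_a\,(S,a,T)\ \Big|\ \sum_a\xi_a=0\Big\},\qquad W:=\bigoplus_{S,T}W_{ST}.
\]
The span of the $(S,a,T)$ with $a\in S\cap T$ is invariant, and $(S,a,T)\mapsto(S,T)$ is an intertwiner. So $W$ is invariant.

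We claim that (1) holds if $W':=\bigoplus_TW_{TT}$ is invariant. Let $S\neq T$. Invariance gives $u_{ST'}(u_{xa}-u_{xb})u_{TT'}=0$ for $a,b\in T'$. On the other hand, $\sum_{a\in T'}u_{xa}=\sum_{U\ni x}u_{UT'}$ implies $\sum_{a\in T'}u_{ST'}u_{xa}u_{TT'}=0$. So $u_{ST'}u_{xa}u_{TT'}=0$ for each $a\in T'$. As the $u_{TT'}$ sum to $1$ over $T$, each of them commutes with $u_{xa}$. This proves the claim.

If distinct members of $\cT$ share at most one point, then $W'=W$ and we are done. Otherwise all members have size $3$, since their size is constant. The relation $J:=\{(S,T)\mid|S\cap T|=2\}$ is then non-empty, and it is invariant as a level set of $N^*N$. Let $d(a,b)$ be the number of members containing $a$ and $b$. For $T=\{a,b,c\}$, we have
\[
(NJ)_{aT}=d(a,b)+d(a,c)-2.
\]
By minimality, $NJ$ is constant on $N$. So $d(a,b)$ has the same value $d\geq2$ for all pairs contained in a member.

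Define an intertwiner by applying $N^*$ to the middle leg, projecting onto the triples $(S,U,T)$ with $(S,U),(U,T)\in J$, and applying $N$ to the middle leg. Its compression $\Phi$ to $W$ is an intertwiner which preserves each $W_{ST}$. For $\xi\in W_{ST}$,
\[
\langle\Phi\xi,\xi\rangle=\sum_{U:\,(S,U),(U,T)\in J}\Big|\sum_{a\in S\cap U\cap T}\xi_a\Big|^2.
\]
If $S=T$, this equals $(d-1)\|\xi\|^2$. If $S=\{a,b,c\}$ and $T=\{a,b,c'\}$ are distinct, then only $U=\{a,c,c'\}$ and $U=\{b,c,c'\}$ can contribute, with $\|\xi\|^2/2$ each. All other $W_{ST}$ are zero. Hence $W'$ is an eigenspace of $\Phi$, and (1) holds, unless $d=2$ and there is a \emph{tetrahedron}, that is, a set of four points all of whose triples lie in $\cT$.

In this last case, $(NJ)_{xT}=3$ if and only if $T\cup\{x\}$ is a tetrahedron. Each $T$ has exactly three $J$-neighbors, so there is at most one such $x$. The column sums of this level set are constant, so there is exactly one. This defines an equivariant map $\theta(T):=x$. The $J$-neighbors of $T$ are the other faces of its tetrahedron, and $\theta$ maps them bijectively onto $T$. So $R:=J+1$ is an equivalence relation and $N=\theta J$.
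\end{proof}

\begin{theorem}\label{thm:rank3}
If $\Gamma$ has rank at most $3$, then $\Aut^+(\Gamma)\cong\AutBic(\Lambda)$ for a simple graph $\Lambda$.
\end{theorem}
\begin{proof}
Let $G:=\Aut^+(\Gamma)$. We build a diagram $\cD$ of $G$-sets and equivariant maps, starting with $V$ and the orbits in $E$.

Write $A_s$ and $A_r$ as disjoint unions of minimal non-empty invariant relations. Each such relation $I$ lies in $V\times Y$ for an orbit $Y\subseteq E$, and the sets $I(y):=\{v\mid(v,y)\in I\}$ for $y\in Y$ have a common size $k\leq3$. The relation $I(y)=I(y')$ is the level set of $I^*I$ at $k$. So $\cT:=\{I(y)\mid y\in Y\}$ is a $G$-set with one orbit and an equivariant surjection $\pi\colon Y\to\cT$. We have $I=N\pi$ for $N:=N_\cT$. As $\pi$ is surjective, $N$ is invariant and minimal. Add $\cT$ and $\pi$ to $\cD$, and apply Lemma~\ref{lem:dichotomy}.

In case (1), the subrepresentation $u_{(x,T)(x',T')}:=u_{xx'}u_{TT'}$ of $u_V\otimes u_\cT$ makes $N$ a $G$-set. The projections $\pi_1\colon N\to V$ and $\pi_2\colon N\to\cT$ are equivariant by Lemma~\ref{lem:intertwiner}, and we add them to $\cD$. As matrices, $N=\pi_1\pi_2^*$. In case (2), we add $\theta$ and the quotient map $\pi_3\colon\cT\to\cT/R$. Then $N=\theta(\pi_3^*\pi_3-1)$.

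By construction, there is a morphism $C(\Aut^+(\cD))\to C(G)$. By the formulas for $N$, every $I$ is invariant under $\Aut^+(\cD)$. So are $A_s$ and $A_r$, and we obtain a right inverse $C(G)\to C(\Aut^+(\cD))$. To see that it is surjective, note that the magic unitary on the target of a surjection consists of sums of entries of the one on its domain. Further, in case (1), both $u_{xx'}$ and $u_{TT'}$ are sums of entries in the column $(x',T')$, and their product is $u_{(x,T)(x',T')}$. Hence $G\cong\Aut^+(\cD)$, and Lemma~\ref{lem:diagram} finishes the proof.
\end{proof}

\subsection{Hypergraphs of larger rank}
Let $n\geq4$ and let $Q_n$ be the hypercube graph on $\F_2^n$. We use the following results of Banica-Bichon-Collins~\cite[Section 4]{bbc07}, see also Gromada~\cite[Section 7]{gromada21}. We have $\AutBan(Q_n)=O_n^{-1}$, whose fundamental representation acts on the span of the functions $\tau_i(x):=(-1)^{x_i}$. Further, $\OO(O_n^{-1})$ is the cocycle twist of $\OO(O_n)$ by a sign-valued bicharacter $\sigma$ on the dual $\F_2^n$ of the diagonal subgroup $D\subseteq O_n$.

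Thus $O_n^{-1}$ and $O_n$ have the same comodules, and $D$ grades each of them by $\F_2^n$. A comodule algebra $A$ of $O_n^{-1}$ corresponds to the $O_n$-algebra $A^\sigma$ with the product $a\cdot b=\sigma(\deg a,\deg b)\,ab$. The function algebra of the cube corresponds to the Clifford algebra of $\tau_1,\dots,\tau_n$ with its standard action.

From this we can classify the finite $O_n^{-1}$-sets. Let $\one:=(1,\dots,1)$. We call the subgroups $0$, $\{0,\one\}$, $\one^\perp$ and $\F_2^n$ \emph{symmetric}. They are the only subgroups invariant under coordinate permutations. Indeed, if such a subgroup contains a vector other than $0$ and $\one$, then adding a transposed copy produces a vector of weight two.

\begin{lemma}\label{lem:cube}
Every $O_n^{-1}$-set $X$ with one orbit is isomorphic to the quotient $\F_2^n/K$ of the cube by a symmetric subgroup $K$.
\end{lemma}
\begin{proof}
Let $A:=\C^X$ and $B:=A^\sigma$. The radical of $B$ is invariant under $D$ and hence graded. So it is also a nilpotent ideal of $A$, and $B$ is semisimple. The connected group $SO_n$ therefore fixes the center of $B$ pointwise. The degree zero part $B^D$ is central, since $A$ is commutative. So it is fixed by $SO_n\cdot D=O_n$, and $B^D=\C$.

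Thus $D$ acts transitively on $X$. As a graded algebra, $A$ is therefore the span of the monomials in the $\tau_i$ with degrees in a subgroup $C\subseteq\F_2^n$. The permutation matrices in $O_n$ normalize $D$, so $C$ is symmetric. Hence we can identify $B$, as a graded algebra, with the corresponding subalgebra of the Clifford algebra. This subalgebra is invariant under the standard action. It remains to show that the given action of $SO_n$ is the standard one up to a graded automorphism.

If $C\subseteq\{0,\one\}$, then $B$ is commutative and both actions of $SO_n$ are trivial. Otherwise, $B$ contains all $\tau_i\tau_j$. For $i\neq j$, let $\partial_{ij}$ be the derivation by which $e_{ij}-e_{ji}\in\mathfrak{so}_n$ acts. It is inner, as $B$ is semisimple, and it is homogeneous of the same degree as $\tau_i\tau_j$. So
\[
\partial_{ij}=\tfrac12\gamma_{ij}\ad(\tau_i\tau_j)
\]
for scalars $\gamma_{ij}=\gamma_{ji}$, and the standard action has $\gamma_{ij}=1$. For distinct $i,j,k$, the relations $[\partial_{ij},\partial_{jk}]=\partial_{ik}$ and $[\tau_i\tau_j,\tau_j\tau_k]=2\tau_i\tau_k$ give $\gamma_{ij}\gamma_{jk}=\gamma_{ik}$. If one $\gamma_{ij}$ vanishes, then all do. This is impossible, since $D\cap SO_n$ acts non-trivially on $\tau_1\tau_2$. Hence $\gamma_{ij}^2=1$ and $\gamma_{ij}=\epsilon_i\epsilon_j$ for some signs $\epsilon_i$. The automorphism $\tau_i\mapsto\epsilon_i\tau_i$ now turns the action into the standard one. Twisting back gives $X\cong\F_2^n/C^\perp$.
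\end{proof}

Let $\Gamma_n$ be the hypergraph with $V=E=\F_2^n$, in which $s(x)=\{x\}$ and $r(x)$ is the set of neighbors of $x$ in $Q_n$. It has rank $n$. Since $A_s=1$ and $A_r$ is the adjacency matrix of $Q_n$, we have $\Aut^+(\Gamma_n)\cong O_n^{-1}$.

\begin{theorem}\label{thm:rank4}
For $n\geq4$, there is no hypergraph $\Lambda$ of rank less than $n$ with $\Aut^+(\Lambda)\cong\Aut^+(\Gamma_n)$. In particular, $\Aut^+(\Gamma_n)$ is not Bichon's quantum automorphism group of any simple or directed graph.
\end{theorem}
\begin{proof}
Suppose $\Lambda$ exists. Passing to characters shows $\Aut(\Lambda)\cong\Aut(Q_n)$, a non-abelian group of order $2^nn!$. By Lemma~\ref{lem:cube}, we can identify each orbit of vertices or edges of $\Lambda$ with a quotient of the cube.

Restrict $A_s$ or $A_r$ to a vertex orbit $\F_2^n/K$ and an edge orbit, and pull it back to $\F_2^n\times\F_2^n$. The result is invariant under $\Aut(Q_n)$. So it has the form $x+y\in Z$ for a union $Z$ of Hamming spheres around $0$. By the bound on the rank, $Z$ consists of fewer than $n$ cosets of $K$. There are three cases.
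\begin{itemize}
\item If $K\supseteq\one^\perp$, then $Z$ is a union of parity classes.
\item If $K=0$, then $|Z|<n$ and so $Z\subseteq\{0,\one\}$.
\item If $K=\{0,\one\}$, then $|Z|<2n$ and $Z=Z+\one$. So $Z$ contains a sphere of radius $0<k<n$ only if $n=4$ and $k=2$. This sphere is $\one^\perp\setminus\{0,\one\}$.
\end{itemize}
In each case, the relation is a Boolean combination of $x=y$, $x=y+\one$ and $x+y\in\one^\perp$.

Let $\Pi$ be the group of permutations of $\F_2^n$ which preserve parity and commute with $x\mapsto x+\one$. It acts on all four quotients and preserves all these relations. So we get a homomorphism $\Pi\to\Aut(\Lambda)$. Since $\Aut(\Lambda)$ is non-abelian, some orbit has more than two points and is therefore $\F_2^n$ or $\F_2^n/\{0,\one\}$. On the latter set, $\Pi$ induces all permutations if $n$ is odd, and all parity-preserving ones if $n$ is even. Hence
\[
|\Aut(\Lambda)|\geq\big((2^{n-2})!\big)^2\geq(n!)^2>2^nn!,
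\]
a contradiction. The last statement follows because Bichon's quantum automorphism group of a simple or directed graph is that of a hypergraph of rank at most $2$, by~\cite[Theorem 2]{faross24}.
\end{proof}

\section{Open questions}\label{sec:open}

We have described the vertex part of $U_q^+(\Gamma)$ and the non-zero entries of $u_E$, but not the remaining representation theory.

\begin{question}
What are the fusion rules of $U_q^+(\Gamma)$ in terms of its vertex part and its blocks?
\end{question}

Further, our classification concerns linear actions only, and the necessity of the conditions in Theorem~\ref{thm:vertex} depends on this.

\begin{question}
Which quantum permutation groups of $V$ are induced by arbitrary actions on $C^*(\Gamma)$ that preserve the span of the $p_v$?
\end{question}

\end{document}
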